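\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmrk}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\sphere}{\mathbb{S}}
\newcommand{\mass}{\mathbf{M}}
\newcommand{\VF}{\mathcal{VF}}
\newcommand{\vol}{\operatorname{Vol}}
\newcommand{\area}{\operatorname{Area}}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\Scal}{\operatorname{Scal}}
\newcommand{\MinA}{\operatorname{MinA}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\vare}{\varepsilon}

\begin{document}

\title[Geodesics in $\mathcal F$ limits]{Geodesics in intrinsic flat limits of manifolds with no small minimal surfaces}
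\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a volume preserving intrinsic flat limit of closed $3$-manifolds, with lower bounds on scalar curvature and on the area of closed minimal surfaces, has geodesics between all pairs of points of its completion, provided small sets in the limit satisfy a superlinear isoperimetric inequality. Without that proviso, the limit is still locally geodesic near every Lipschitz manifold point. This proves Sormani's conjecture on the existence of geodesics for a large class of limits. The hypothesis is sharp: we construct a limit of positive scalar curvature $3$-spheres which has a linear isoperimetric inequality and is not a length space. The dimension is also sharp: for $m\ge4$ the sphere with the restricted Euclidean distance, which has no geodesics, is such a limit. This answers a question of Basilio, Kazaras and Sormani.
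\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

A compact Gromov--Hausdorff limit of Riemannian manifolds is a geodesic space. Limits with respect to the intrinsic flat distance of Sormani and Wenger \cite{SW} need not be. Regions of small volume disappear in the limit, and they may carry the shortest paths between points which survive.

In \cite{BKS}, Basilio, Kazaras and Sormani showed that every geodesic can be lost in this way. By attaching many thin tunnels to the unit sphere $\sphere^m$, $m\geq3$, they obtained manifolds of positive scalar curvature converging to $(\sphere^m,d_\E)$, where $d_\E$ is the distance restricted from $\E^{m+1}$. Sweeney \cite{Sw1} later improved their curvature bound. The tunnels contain small minimal hypersurfaces, so the invariant
\[
\MinA(M)=\inf\{\area(\Sigma):\ \Sigma\subset M \text{ a closed embedded minimal hypersurface}\}
\]
tends to zero. Two problems are raised in \cite{BKS}. The first is Sormani's conjecture \cite{Sor1} that, in dimension three, nonnegative scalar curvature and a positive lower bound on $\MinA$ force the limit to have geodesics between all pairs of points. The second is whether limits with no geodesics can occur in higher dimensions despite such a bound.

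In this paper we address both. As in the $\MinA$ scalar compactness conjecture \cite[Conjecture 4.1]{Sor2}, we work with \emph{volume preserving} intrinsic flat ($\VF$) convergence. All manifolds $M_j$ are closed, connected and oriented. We write $M_\infty=(X,d,T)$ for a nonzero limit and $\bar X$ for the completion of $X$.

The existence of geodesics turns out to be governed by the isoperimetry of small sets. For an integral current $S$ on $\bar X$, write $S\preceq T$ if $\mass(S)+\mass(T-S)=\mass(T)$. When $T$ has weight one, $S$ is just a subset of finite perimeter. For an open set $U\subset\bar X$ define
\begin{equation}\label{E:h}
h(U)=\lim_{v\to0}\ \inf\left\{\frac{\mass(\partial S)}{\|S\|(U)}:\ S\preceq T,\ \ 0<\|S\|(U)\le v\right\}\in[0,\infty].
\end{equation}
Thus $h(\bar X)$ is the Cheeger constant of small sets. It is infinite as soon as small sets satisfy $\mass(\partial S)\ge c\,\mass(S)^\alpha$ for some $\alpha<1$.

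\begin{thm}\label{T:main}
Let $M_j$ be Riemannian $3$-manifolds with
\begin{equation}\label{E:hyp}
\Scal(M_j)\ge-\Lambda\qquad\text{and}\qquad\MinA(M_j)\ge A>0,
\end{equation}
which $\VF$-converge to $(X,d,T)$. If $h(\bar X)=\infty$, then $\bar X$ is a geodesic space.

More generally, let $U\subset\bar X$ be open with $\|T\|(\partial U)=0$ and $h(U)=\infty$. Then any $p,q\in\bar X$ with $d(p,\bar X\setminus U)>2d(p,q)$ are joined by a geodesic in $\bar X$.
\end{thm}

\begin{cor}\label{C:main}
Let $(X,d,T)$ be any $\VF$ limit of $3$-manifolds satisfying \eqref{E:hyp}.
\begin{enumerate}
\item If $x\in\bar X$ has a neighborhood which is biLipschitz to an open subset of $\R^3$, then any two points close to $x$ are joined by a geodesic in $X$.
\item If $\mass(\partial S)\ge c\,\mass(S)^{2/3}$ for some $c>0$ and all $S\preceq T$ of small mass, then $X=\bar X$ is a compact geodesic space. This holds whenever $\bar X$ is biLipschitz to a closed Riemannian manifold.
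\end{enumerate}
In particular, $(\sphere^3,d_\E)$ is not such a limit.
\end{cor}

The proof also describes the part of $M_j$ which disappears. It is attached to the rest along small spheres. Under the $\MinA$ bound it consists of wells, as in Ilmanen's example \cite{SW}, and these are the only obstruction to Gromov--Hausdorff convergence.

\begin{thm}\label{T:structure}
Let $M_j$ be $3$-manifolds with $\Scal(M_j)\ge-\Lambda$ which $\VF$-converge to $(X,d,T)$, where $\bar X$ is compact and $h(\bar X)=\infty$. Then there are smooth open sets $W_j\subset M_j$, possibly empty, such that:
\begin{enumerate}
\item $\vol(W_j)\to0$ and $\area(\partial W_j)\to0$;
\item the components of $\partial W_j$ are spheres whose diameters tend to zero uniformly;
\item $M_j\setminus W_j$, with the distance restricted from $M_j$, converges to $(\bar X,d,\|T\|)$ in the measured Gromov--Hausdorff sense.
\end{enumerate}
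If also $\MinA(M_j)\ge A>0$, each component of $W_j$ may be taken to have connected boundary.
\end{thm}

The condition $h(\bar X)=\infty$ cannot be weakened to $h(\bar X)>0$. So, without a condition on the limit, the conjecture fails even when no volume is lost.

\begin{thm}\label{T:cusp}
There are metrics of positive scalar curvature on $\sphere^3$, with uniformly bounded diameter and volume and with $\MinA\ge A>0$, which $\VF$-converge to a space $(X,d,T)$ with $0<h(\bar X)<\infty$ such that neither $X$ nor $\bar X$ is a length space.
\end{thm}

Finally, Theorem~\ref{T:main} is special to dimension three. The following answers the second question of \cite{BKS}.

\begin{thm}\label{T:high}
For each $m\ge4$ there are $m$-manifolds $M_j$ of uniformly bounded diameter with
\[
\Scal(M_j)\ge m(m-1)-\tfrac1j\qquad\text{and}\qquad\MinA(M_j)\ge\vol(\sphere^{m-1})-\tfrac1j,
\]
which $\VF$-converge to $\big(\sphere^m,d_\E,\int_{\sphere^m}\big)$.
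\end{thm}

Earlier positive results under the $\MinA$ bound concern symmetric metrics: rotationally symmetric ones in Park--Tian--Wang \cite{PTW}, and warped products in Tian--Wang \cite{TW} and Sormani--Tian--Yeung \cite{STY}. The drawstrings of Kazaras and Xu \cite{KX1,KX2} give limits under this bound in which a curve is pulled to a point. Those limits are singular, but they are geodesic. Dong and Song \cite{DS} obtain Gromov--Hausdorff convergence for manifolds of small mass by removing sets of small boundary area and passing to the induced length metric. For our purpose small area is not enough. We must keep the original distance, and so we need boundaries of small diameter. Mazurowski and Yao \cite{MY} use volume convergence and $\mu$-bubbles to pass scalar curvature bounds to a smooth limit.

Our main technical result is Theorem~\ref{T:noncollapse}, proven in Section~\ref{S:bubble}. It says that a lower bound on the volume of balls at the two ends of a minimizing geodesic propagates along the whole geodesic. To prove it, we enclose a ball of small volume in one of Gromov's $\mu$-bubbles \cite{Gro}, whose prescribed mean curvature is large and \emph{positive everywhere} in the region of interest. There is then no outer barrier. We impose a volume constraint instead, and the isoperimetric hypothesis shows that it is inactive. The bubble is therefore stable, and by an estimate of Schoen and Yau \cite{SY} it is bounded by spheres of small diameter. The $\MinA$ bound forces a geodesic to enter and leave through the same sphere, so it cannot go deep inside. In Section~\ref{S:limit} we pass to the limit.

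The examples are constructed in Section~\ref{S:construct}, and their limits are found in Section~\ref{S:converge}. In Theorem~\ref{T:cusp} a shortcut is hidden at the bottom of a well whose cross sections are thin but not short. In Theorem~\ref{T:high} the tunnels of \cite{BKS} are replaced by surgeries along great circles.

We note two limitations. The $\VF$ convergence in Theorem~\ref{T:main} is a hypothesis, and we prove no compactness theorem for it. Also, the limit in Theorem~\ref{T:cusp} is bounded but not compact, and we do not decide whether a compact example exists.

\section{Background}\label{S:background}

A \emph{geodesic} is a curve whose length equals the distance between its endpoints. We write $B(C,r)$ for the open $r$-neighborhood of a point or set $C$, and we use the convention $d(x,\emptyset)=\infty$.

\subsection{Review of Volume Preserving Intrinsic Flat Convergence}\label{SS:VF}
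We refer to \cite{AK} for integral currents in metric spaces and to \cite{SW} for integral current spaces. The mass measure of a current $S$ is $\|S\|$, and its total mass is $\mass(S)$. In an integral current space $(X,d,T)$, the set $X$ consists of the points where $\|T\|$ has positive lower density, and $\bar X$ is the support of $\|T\|$.

A sequence $M_j$ is said to $\VF$-converge to $(X,d,T)$ if it converges in the intrinsic flat sense and $\vol(M_j)\to\mass(T)$. By \cite[Theorem 4.2]{SW}, we may then regard all the $M_j$ and $\bar X$ as subsets of one complete separable metric space $Z$, with their own distances, so that $T_j=\int_{M_j}$ converges weakly to $T$. In particular $\partial T=0$.

Mass is lower semicontinuous on open sets under weak convergence. Hence, if currents converge weakly and their total masses converge, then their mass measures converge weakly (cf.\ \cite{Por}). So $\|T_j\|\to\|T\|$, and by Prokhorov's theorem these measures are \emph{tight}: for each $\vare>0$ there is a compact $C\subset Z$ with $\vol(M_j\setminus C)<\vare$ for all $j$.

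We will also use the compactness and closure theorems \cite[Theorems 5.2 and 8.5]{AK}. Integral currents supported in a fixed compact set, with uniformly bounded mass and boundary mass, have a subsequence converging weakly to an integral current. Note also that $S\preceq T$ implies $\|S\|+\|T-S\|=\|T\|$ as measures.

\subsection{Review of Minimizing Surfaces}\label{SS:min}
Let $M$ be a closed oriented Riemannian $3$-manifold and $f\in C^\infty(M)$. Suppose a set of finite perimeter $\Omega$ minimizes
\[
\mathcal A(E)=\Per(E)-\int_Ef
\]
among all sets differing from it in a small neighborhood of its boundary. Then $\Sigma=\partial\Omega$ is a smooth embedded surface with outward mean curvature $H=f$, and the operator $-\Delta_\Sigma-\Ric(\nu,\nu)-|\II|^2-\partial_\nu f$ is nonnegative; see \cite{Gro,CL}. Let $u>0$ be its first eigenfunction on a component of $\Sigma$, and let $K$ be the Gauss curvature. The Gauss equation and $|\II|^2\ge H^2/2$ give
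\begin{equation}\label{E:stable}
\Delta_\Sigma u\le\Big(K-\tfrac12\Scal-\tfrac34f^2+|\nabla f|\Big)u .
\end{equation}

Recall too that a nonzero class in $H_2(M;\mathbb Z)$ has an area minimizing representative supported on a smooth embedded minimal surface \cite{Sim}. Hence every closed connected two-sided surface of area less than $\MinA(M)$ separates $M$.

\subsection{The Schoen--Yau diameter estimate}
The following is due to Schoen and Yau \cite{SY}; see also \cite{CL,Xu}. We recall the proof because we need a local form.

\begin{lem}\label{L:SY}
Let $\Sigma$ be a closed connected orientable surface, $\lambda>0$ and $\ell>2\pi/\sqrt{3\lambda}$. Suppose a smooth function $u>0$ on $\Sigma$ satisfies $\Delta u\le(K-\lambda)u$ on an intrinsic ball $B(y,\ell)$. Then $\Sigma$ is a sphere of diameter at most $2\pi/\sqrt{3\lambda}$.
\end{lem}

\begin{proof}
Suppose some point lies at distance $\ell$ from $y$. Minimize $\int u\,ds$ among curves from $y$ to the set of such points. The minimizer stays in the ball until its endpoint and has length $\ell'\ge\ell$. The second variation formula gives $\int(u\psi'^2-u''\psi^2-\lambda u\psi^2)\,ds\ge0$ for $\psi$ vanishing at the ends. With $\psi=u^{-1/2}\phi$ and $w=\log u$, this becomes
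\[
\lambda\int\phi^2\le\int\big(\phi'^2+\phi\phi'w'-\tfrac34\phi^2w'^2\big)\le\tfrac43\int\phi'^2 .
\]
Hence $\ell'\le2\pi/\sqrt{3\lambda}$, a contradiction. So the ball is all of $\Sigma$. The same argument now applies to every $y$ and every $\ell>2\pi/\sqrt{3\lambda}$, which bounds the diameter. Integrating $\Delta u/u$ gives $\int K>0$.
\end{proof}

\section{Enclosing Thin Regions by Small Spheres}\label{S:bubble}

In this section $M$ is a fixed closed connected oriented Riemannian $3$-manifold and $U\subset M$ is open. The case $U=M$ is the main one. Set
\[
|E|_U=\vol(E\cap U),\qquad I_U(v)=\inf\{\Per(E):\ E\subset M,\ |E|_U=v\},
\]
and let $U^t=\{x:\ d(x,M\setminus U)>t\}$. For constants $k,v>0$ we consider the conditions
\begin{align}
\Scal&\ge-k^2/4, & I_U(v)&\ge2kv,\label{E:H1}\\
\MinA(M)&\ge2kv, & \vol(U)&\ge3v.\label{E:H2}
\end{align}
The isoperimetric condition concerns the single volume $v$. Nothing is assumed about sets of smaller volume, so $M$ may have arbitrarily thin regions.

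\begin{thm}\label{T:noncollapse}
Assume \eqref{E:H1} and \eqref{E:H2}, and let $r>0$. Let $\gamma\subset U^{2r+12/k}$ be a geodesic from $p$ to $q$, and suppose that $\vol B(p,r)\ge v$ and $\vol B(q,r)\ge v$. Then
\[
\vol B\big(x,\,2r+11/k\big)\ge v\qquad\text{for every }x\in\gamma .
\]
\end{thm}

The proof occupies the rest of this section.

\subsection{Constructing the bubble}

\begin{prop}\label{P:bubble}
Assume \eqref{E:H1}. Let $C\subset U^{6/k}$ be a nonempty compact set with $\vol B(C,5/k)<v$. Then $C$ lies in a smooth open set $\Omega$ with
\[
|\Omega|_U<v\qquad\text{and}\qquad\area(\partial\Omega)<2kv,
\]
such that every component of $\partial\Omega$ meeting $U^{12/k}$ is a sphere of diameter at most $11/k$.
\end{prop}

\begin{proof}
Choose a smooth open set $O$ with $C\subset O\subset B(C,1/(2k))$. Mollifying the function $\min\{1/k,\ \vare+d(\cdot,O)/3\}$, with $\vare$ small, gives a smooth function $\psi$ such that
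\[
0<\psi\le1/k,\qquad|\nabla\psi|\le1/2,\qquad\psi=1/k\ \text{ outside }B(C,4/k),
\]
and such that $1/\psi$ exceeds the outward mean curvature of $\partial O$ along $\partial O$. Let $0\le\zeta\le1$ be smooth, equal to $1$ on $U^{1/k}$ and to $0$ outside $U$. Put $f=\zeta/\psi$. Note that $B(C,5/k)\subset U^{1/k}$. We have
\begin{gather}
f\ge k\ \text{ and }\ |\nabla f|\le f^2/2\quad\text{on }U^{1/k},\label{E:f1}\\
0\le f\le k\,\mathbf 1_U\quad\text{outside }B(C,4/k).\label{E:f2}
\end{gather}
Let $\Omega$ minimize $\mathcal A(E)=\Per(E)-\int_Ef$ among sets $E\supset O$ with $|E|_U\le v$. A minimizer exists by the compactness theorem for sets of finite perimeter. We show that neither constraint is active.

By the coarea formula there is $t\in(4/k,5/k)$ such that $O'=B(C,t)$ satisfies $\Per(O')\le k\vol B(C,5/k)<kv$. The set $O'$ is a competitor. Since $f\ge0$, the inequality $\mathcal A(\Omega)\le\mathcal A(O')$ and \eqref{E:f2} give
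\[
\Per(\Omega)\le\Per(O')+\int_{\Omega\setminus O'}f<kv+k|\Omega|_U\le2kv\le I_U(v).
\]
Therefore $|\Omega|_U\neq v$, and so $|\Omega|_U<v$.

Next let $O_\tau=B(O,\tau)$ and $\nu=\nabla d(\cdot,O)$. For small $\tau$ we have $\dv\nu<f$ on $O_\tau\setminus O$, and $\Omega\cup O_\tau$ is a competitor. The divergence theorem on $O_\tau\setminus\Omega$ gives, for almost every such $\tau$,
\[
0\le\mathcal A(\Omega\cup O_\tau)-\mathcal A(\Omega)\le\int_{O_\tau\setminus\Omega}(\dv\nu-f).
\]
So $\Omega$ contains $O_\tau$ up to a null set.

Thus Section~\ref{SS:min} applies: $\partial\Omega$ is smooth, and \eqref{E:stable} holds on each component $\Sigma$. By \eqref{E:H1} and \eqref{E:f1},
\[
\tfrac12\Scal+\tfrac34f^2-|\nabla f|\ge-\tfrac18k^2+\tfrac14f^2\ge\tfrac18k^2\qquad\text{on }U^{1/k}.
\]
If $y\in\Sigma\cap U^{12/k}$, then the intrinsic ball of radius $11/k$ about $y$ lies in $U^{1/k}$. Since $2\pi\sqrt{8/3}<11$, Lemma~\ref{L:SY} with $\lambda=k^2/8$ completes the proof.
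\end{proof}

\subsection{The bubble lies in a union of wells}

\begin{lem}\label{L:gap}
Assume \eqref{E:H1} and \eqref{E:H2}. If $\Per(E)<2kv$, then $|E|_U<v$ or $|M\setminus E|_U<v$.
\end{lem}

\begin{proof}
Otherwise, minimize perimeter among the sets $F$ with $|F|_U\ge v$ and $|M\setminus F|_U\ge v$. The minimizer has perimeter less than $2kv\le I_U(v)$, as does its complement. So both inequalities are strict. Its boundary is then a nonempty smooth minimal surface of area less than $\MinA(M)$, which is impossible.
\end{proof}

\begin{prop}\label{P:wells}
Assume \eqref{E:H1} and \eqref{E:H2}, and let $\Omega$ be given by Proposition~\ref{P:bubble}. Then $\Omega\subset W=W^1\cup\dots\cup W^n$, where the $W^i$ are smooth connected open sets with disjoint closures, each $\partial W^i$ is a single component of $\partial\Omega$, and $|W|_U<v$.
\end{prop}

\begin{proof}
Each component $\Sigma$ of $\partial\Omega$ has area less than $\MinA(M)$, so it separates $M$. By Lemma~\ref{L:gap} and $\vol(U)\ge3v$, exactly one side $W_\Sigma$ has $|W_\Sigma|_U<v$. Two such sides cannot cover $M$, so they are nested or have disjoint closures. Let $W^1,\dots,W^n$ be the maximal ones.

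Each partial union $F_i=W^1\cup\dots\cup W^i$ has perimeter less than $2kv$. If $|F_i|_U<v$, then $|F_{i+1}|_U<2v$, so $|M\setminus F_{i+1}|_U>v$, and Lemma~\ref{L:gap} gives $|F_{i+1}|_U<v$. By induction $|W|_U<v$.

The set $M\setminus\overline W$ is connected, because each $\partial W^i$ is connected. It misses $\partial\Omega$, and $|M\setminus\overline W|_U>v>|\Omega|_U$. It is therefore disjoint from $\Omega$.
\end{proof}

\subsection{Proving the noncollapsing theorem}

\begin{proof}[Proof of Theorem~\ref{T:noncollapse}]
Suppose the conclusion fails at $x\in\gamma$. Let $C$ be the closed ball of radius $R=2r+6/k$ about $x$. Then $C\subset U^{6/k}$ and $\vol B(C,5/k)<v$. As $C$ is connected, Proposition~\ref{P:wells} places it inside one of the sets $W^i$. The surface $\Sigma=\partial W^i$ is connected and $d(x,\Sigma)>R$.

Some point $a$ of $\gamma$ between $p$ and $x$ satisfies $d(a,\Sigma)<r$. If not, then this arc and the ball $B(p,r)\subset U$ both miss $\Sigma$. They would then lie in $W^i$, contradicting $|W^i|_U<v$. Likewise some point $b$ between $x$ and $q$ has $d(b,\Sigma)<r$.

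In particular $\Sigma$ meets $U^{12/k}$, so its diameter is at most $11/k$. Hence $d(a,b)<2r+11/k$. But $\gamma$ is minimizing, so
\[
d(a,b)=d(a,x)+d(x,b)>2(R-r)=2r+12/k .
\]
This is a contradiction.
\end{proof}

\section{Geodesics in the Limit Space}\label{S:limit}

We now consider a $\VF$-convergent sequence of $3$-manifolds, placed in the common space $Z$ of Section~\ref{SS:VF}. Let $U\subset\bar X$ be open and nonempty with $\|T\|(\partial U)=0$. Define
\[
\hat U=\{z\in Z:\ d(z,U)<d(z,\bar X\setminus U)\},\qquad U_j=\hat U\cap M_j .
\]
Then $\hat U$ is open, $\hat U\cap\bar X=U$, and $\partial\hat U\cap\bar X\subset\partial U$. So $\|T\|(\partial\hat U)=0$. If $U=\bar X$, then $U_j=M_j$.

\subsection{Isoperimetry passes from the limit to the sequence}

\begin{lem}\label{L:transfer}
Let $E_j\subset M_j$ satisfy $\Per(E_j)\le P$ and $\vol(E_j\cap U_j)\to t$. For every $\vare>0$ there is $S\preceq T$ with $\big|\|S\|(U)-t\big|\le\vare$ and $\mass(\partial S)\le P+\vare$.
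\end{lem}

\begin{proof}
We first trim the $E_j$ so that they lie in a common compact set. By tightness, choose compact sets $C_i\subset Z$, $i\ge1$, with $\vol(M_j\setminus C_i)\le4^{-i}\vare$ for all $j$. By the coarea formula there is $t_{ij}\in(0,2^{-i})$ such that $O_{ij}=M_j\cap B(C_i,t_{ij})$ has perimeter at most $2^{-i}\vare$. The set $E_j'=E_j\cap\bigcap_iO_{ij}$ satisfies
\[
\vol(E_j\setminus E'_j)\le\vare\qquad\text{and}\qquad\Per(E_j')\le P+\vare .
\]
It lies in $\bigcap_i\{d(\cdot,C_i)\le2^{-i}\}$, which is closed and totally bounded, hence compact.

Along a subsequence, the currents $S_j=\int_{E_j'}$ converge weakly to an integral current $S$ with $\mass(\partial S)\le P+\vare$, and $\mass(S_j)$ converges. By lower semicontinuity,
\[
\mass(T)\le\mass(S)+\mass(T-S)\le\lim\mass(S_j)+\lim\mass(T_j-S_j)=\mass(T).
\]
So $S\preceq T$ and $\mass(S_j)\to\mass(S)$. Hence $\|S_j\|\to\|S\|$ weakly. Since $\|S\|\le\|T\|$, the current $S$ is supported in $\bar X$ and $\|S\|(\partial\hat U)=0$. It follows that $\vol(E_j'\cap U_j)\to\|S\|(U)$.
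\end{proof}

\begin{prop}\label{P:profile}
If $0<2k<h(U)$, there is $v_0>0$ such that, for each $v\in(0,v_0)$, we have $I_{U_j}(v)\ge2kv$ for all large $j$.
\end{prop}

\begin{proof}
Choose $h'\in(2k,h(U))$, and then $v_0$ so that $\mass(\partial S)\ge h'\|S\|(U)$ whenever $S\preceq T$ and $\|S\|(U)\le2v_0$. Suppose the conclusion fails along a subsequence for some $v<v_0$. Lemma~\ref{L:transfer} then gives $h'(v-\vare)\le2kv+\vare$ for all small $\vare$, which is false.
\end{proof}

\subsection{Proofs of Theorem~\ref{T:main} and Corollary~\ref{C:main}}

\begin{proof}[Proof of Theorem~\ref{T:main}]
The first assertion is the case $U=\bar X$ of the second. Let $\ell=d(p,q)$, and choose $R>\ell$ with $2R<d(p,\bar X\setminus U)$. Then the ball $B(p,R)$ of $Z$ lies in $\hat U$. Since $p,q$ are in the support of $\|T\|$, there are $p_j,q_j\in M_j$ converging to them. Join these by geodesics $\gamma_j:[0,1]\to M_j$ of constant speed.

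Fix $0<\delta<(R-\ell)/2$, so that $\gamma_j\subset U_j^\delta$ for large $j$. Put $r=\delta/4$, and choose $k\ge24/\delta$ with $k^2\ge4\Lambda$. Then $2r+12/k\le\delta$. With $v_0$ as in Proposition~\ref{P:profile}, choose $v=v(\delta)>0$ smaller than each of
\[
v_0,\qquad A/(2k),\qquad\|T\|(U)/3,\qquad\|T\|\big(B(p,r/2)\big),\qquad\|T\|\big(B(q,r/2)\big).
\]
For large $j$ all the hypotheses of Theorem~\ref{T:noncollapse} hold, and therefore
\begin{equation}\label{E:thick}
\vol\big(M_j\cap B(x,\delta)\big)\ge v(\delta)\qquad\text{for all }x\in\gamma_j .
\end{equation}

By tightness there is a compact $C\subset Z$ with $\vol(M_j\setminus C)<v(\delta)$ for all $j$. By \eqref{E:thick}, $\gamma_j\subset B(C,\delta)$ for large $j$. As $\delta$ is arbitrarily small, $\bigcup_j\gamma_j$ is totally bounded. By the Arzel\`a--Ascoli theorem, a subsequence converges uniformly to a curve $\gamma\subset Z$ from $p$ to $q$ of length at most $\ell$.

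For $x\in\gamma$, \eqref{E:thick} and weak convergence show that the closed ball of radius $2\delta$ about $x$ has $\|T\|$-measure at least $v(\delta)>0$. This holds for all small $\delta$, so $x\in\bar X$. Thus $\gamma$ is a geodesic in $\bar X$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:main}]
(1) In a biLipschitz chart near $x$, the current $T$ is a nonzero constant multiple of integration on $\R^3$, by the constancy theorem. So all points near $x$ belong to $X$. Let $U\ni x$ correspond to a Euclidean ball $B$ compactly contained in the chart. Then $\|T\|(\partial U)=0$.

A current $S\preceq T$ is given on $B$ by an integer valued function of bounded variation. Its $L^1$ norm is comparable to $\|S\|(U)$, and its total variation is at most a constant times $\mass(\partial S)$. The relative isoperimetric inequality in $B$, applied to its level sets, gives
\begin{equation}\label{E:localiso}
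\mass(\partial S)\ge c\,\|S\|(U)^{2/3}\qquad\text{when $\|S\|(U)$ is small.}
\end{equation}
Hence $h(U)=\infty$, and Theorem~\ref{T:main} applies. Geodesics between points close to $x$ remain in $U\subset X$.

(2) Here $h(\bar X)=\infty$, so $\bar X$ is geodesic. For $x\in\bar X$ let $\mu(r)=\|T\|(B(x,r))>0$. By the slicing theorem \cite[Theorem 5.6]{AK}, for almost every $r$ the restriction $S$ of $T$ to $B(x,r)$ is an integral current with $\mass(\partial S)\le\mu'(r)$. Thus $\mu'\ge c\mu^{2/3}$ as long as $\mu$ is below some $v_0>0$ independent of $x$. This gives $\mu(r)\ge\min\{v_0,(cr/3)^3\}$. So $x\in X$, and $\bar X$ is totally bounded.

If $\bar X$ is biLipschitz to a closed manifold, the hypothesis of (2) follows from \eqref{E:localiso} and a finite cover.
\end{proof}

\begin{rmrk}
The proof is quantitative when $\Lambda\geq0$ and $4\sqrt\Lambda<h(\bar X)<\infty$. Taking $k$ close to $h(\bar X)/2$ and $r$ small in Theorem~\ref{T:noncollapse} shows that $\gamma_j$ eventually stays within $22/h(\bar X)+\vare$ of $\bar X$. So any two points of $\bar X$ have a midpoint up to this error.
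\end{rmrk}

\begin{rmrk}
The $\MinA$ bound was used only to prove Lemma~\ref{L:gap} and to see that small surfaces separate. The latter is automatic if $b_1(M_j)=0$. Suppose also that $\bar X$ is biLipschitz to a closed connected manifold and that $T$ has weight one. Then $\mass(\partial S)\ge c\min\{\mass(S),\mass(T-S)\}^{2/3}$ for all $S\preceq T$, and Lemma~\ref{L:transfer} gives the conclusion of Lemma~\ref{L:gap} for small $v$ and large $j$. So in this case $X$ is geodesic with no assumption on $\MinA$. In particular, $(\sphere^3,d_\E)$ is not a $\VF$ limit of $3$-spheres with $\Scal\ge-\Lambda$. The handles in \cite{BKS} cannot be avoided.
\end{rmrk}

\subsection{Proof of Theorem~\ref{T:structure}}
Fix $\delta>0$ and $k\ge11/\delta$ with $k^2\ge4\Lambda$. Take $U=\bar X$, and let $v_0$ be as in Proposition~\ref{P:profile}. By compactness, there is $v\in(0,v_0)$ such that $v<\delta$, $2kv<\delta$, $3v<\mass(T)$, and $\|T\|(B(p,\delta/2))>v$ for all $p\in\bar X$. In the presence of the $\MinA$ bound we also require $2kv\le A$.

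Let $C_j=\{x\in M_j:\ d(x,\bar X)\ge\delta\}$. Its $5/k$-neighborhood in $M_j$ lies in the closed set $\{d(\cdot,\bar X)\ge\delta/2\}$, so its volume tends to zero. If $C_j$ is empty, put $W_j=\emptyset$. Otherwise, for large $j$, let $W_j\supset C_j$ be the set $\Omega$ of Proposition~\ref{P:bubble} or, under the $\MinA$ bound, the set $W$ of Proposition~\ref{P:wells}. Its volume, its boundary area, and the diameters of its boundary spheres are all at most $\delta$.

By construction $M_j\setminus W_j\subset B(\bar X,\delta)$. Using a finite $\delta/2$-net of $\bar X$, we see that for large $j$ every $p\in\bar X$ satisfies
\[
\vol(M_j\cap B(p,\delta))>v>\vol(W_j).
\]
Hence $\bar X\subset B(M_j\setminus W_j,\delta)$. Now let $\delta=\delta_j\to0$ slowly. Then $M_j\setminus W_j\to\bar X$ in the Hausdorff sense in $Z$, and the measures converge because $\vol(W_j)\to0$. \qed

\section{Constructing Spheres with Cusps and Spheres with Discs}\label{S:construct}

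In this section we build the manifolds of Theorems~\ref{T:cusp} and \ref{T:high}, and we bound their scalar curvature and $\MinA$.

\subsection{A well with long cross sections}\label{SS:cusp}
We vary a metric on $\sphere^2$ slowly, using a nonconstant lapse function, as in the collars of Mantoulidis and Schoen \cite{MS}. The lapse is small along the axis, which acts like a drawstring of \cite{KX1}.

Let $(\phi,\theta)$ be polar coordinates on $\sphere^2$ and $z=\cos\phi$. For $0<a\le1$ put
\[
Q=1-(1-a^2)z^2,\qquad g_a=Q\,d\phi^2+a^2\sin^2\phi\,d\theta^2 .
\]
This is the spheroid with semi-axes $a,a,1$. Its Gauss curvature is $Q^{-2}$, its area is at most $4\pi a$, and $\max\{a^2,\sin^2\phi\}\le Q\le1$. Given functions $a=e^{\lambda(s)}\le1$ and $b=e^{\beta(s)}\le1$, consider
\begin{equation}\label{E:metric}
g=L^2ds^2+b^2g_a,\qquad L=b\,Q^{1/8}.
\end{equation}
We have $ba^{1/4}\le L\le1$, and $L=ba^{1/4}$ on the \emph{axis} $\{z=\pm1\}$.

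\begin{lem}\label{L:scal}
Let $\kappa=1/100$. If $|\lambda'|,|\lambda''|,|\beta'|,|\beta''|\le\kappa$, then $\Scal(g)\ge1/2$. The slices $\{s=\mathrm{const}\}$ have mean curvature
\begin{equation}\label{E:H}
H=\frac{2\beta'+(1+w)\lambda'}{L},\qquad w=\frac{a^2z^2}{Q}\in[0,1],
\end{equation}
in the direction of increasing $s$.
\end{lem}

\begin{proof}
With $K$ and $\Delta$ computed on the slices,
\[
\Scal(g)=2\Big(K-\frac{\Delta L}{L}\Big)-\frac{2\,\partial_sH}{L}-H^2-|\II|^2 .
\]
For a function $F(z)$ we have $\Delta_{g_a}F=Q^{-1/2}\partial_z\big((1-z^2)Q^{-1/2}\partial_zF\big)$. Writing $c=1-a^2$, we find
\[
\frac{\Delta_{g_a}Q^{1/8}}{Q^{1/8}}=\frac c4\left(\frac{3z^2-1}{Q^2}-\frac{11}4\,\frac{c\,z^2(1-z^2)}{Q^3}\right)\le\frac1{2Q^2}.
\]
So $2(K-\Delta L/L)\ge b^{-2}Q^{-2}\ge L^{-2}$.

The principal curvatures of a slice are $(\beta'+w\lambda')/L$ and $(\beta'+\lambda')/L$, which gives \eqref{E:H}. Also $\partial_sw=2\lambda'w(1-w)$ and $\partial_s\log L=\beta'+w\lambda'/4$. Hence $|L\,\partial_sH|\le5\kappa+8\kappa^2$ and $H^2+|\II|^2\le24\kappa^2L^{-2}$. Altogether
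\[
\Scal(g)\ge(1-10\kappa-40\kappa^2)L^{-2}\ge1/2 .\qedhere
\]
\end{proof}

\begin{defn}\label{D:N}
Fix a smooth function $\lambda$ with $\lambda=0$ for $s\le0$, with $-\kappa\le\lambda'<0$ for $s>0$, with $\lambda'=-\kappa$ for $s\ge2$, and with $|\lambda''|\le\kappa$. Take $\beta=0$. Along $s=0$, attach to \eqref{E:metric} a rotationally symmetric ball of positive scalar curvature which is a product near its boundary. Call the resulting open manifold $N$. The sets $N_t=\{s\le t\}$ are understood to include this ball.
\end{defn}

The manifold $N$ has finite volume. Its axis has finite length, because $\int_0^\infty a^{1/4}ds<\infty$. We now close it up far down the well, so that the two halves of the axis are joined by a short path.

\begin{defn}\label{D:Mj}
For large $j$, let $M_j$ agree with $N$ on $N_j$. For $s\geq j$ continue $\lambda$ and $\beta$ smoothly as follows, keeping the bounds of Lemma~\ref{L:scal}.
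\begin{enumerate}
\item On $[j,j+2]$, let $\lambda'$ increase to $0$. Let $a_j$ be the final value of $a$, and put
\[
\ell_j=a_j^{-1/4}/10,\qquad\tau_j=1/(2\ell_j+4),\qquad s_j=j+2+\ell_j .
\]
On the same interval let $\beta'$ decrease from $0$ to $-\tau_j$, with $\beta'<0$ for $s>j$.
\item On the \emph{gap} $[j+2,s_j]$, take $\lambda'=0$ and $\beta'=-\tau_j$.
\item On $[s_j,s_j+2]$, keep $\lambda'=0$ and let $\beta'$ decrease to $-\kappa$.
\item From then on keep $\beta'=-\kappa$. Let $\lambda$ increase to $0$ with $0\le\lambda'\le\kappa/2$, and then remain $0$.
\end{enumerate}
The metric ends in the cone $dr^2+\kappa^2r^2g_{\sphere^2}$, where $r=b/\kappa$. In a very small neighborhood of the tip, replace $\kappa r$ by a concave increasing function which closes up as a small round cap. The result $M_j$ is diffeomorphic to $\sphere^3$.
\end{defn}

\begin{prop}\label{P:cusp}
The manifolds $M_j$ have positive scalar curvature, uniformly bounded diameter and volume, and $\MinA(M_j)\ge A>0$. Moreover:
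\begin{enumerate}
\item $\vol(M_j\setminus N_j)\to0$;
\item the part of the axis outside $N_j$ is an arc of length at most $1/5+o(1)$;
\item $b\ge1/2$ for $s\le s_j$, and every curve crossing the gap has length at least $1/20$.
\end{enumerate}
\end{prop}

\begin{proof}
The scalar curvature is positive by Lemma~\ref{L:scal}, and by concavity near the tip. For $s\le s_j$ we have $\beta\ge-\tau_j(\ell_j+2)=-1/2$. So $L\ge a_j^{1/4}/2$ on the gap, which gives (3).

The gap has volume at most $4\pi a_j\ell_j\to0$, and each half of the axis has length at most $1/10$ there. The contributions of $[j,j+2]$ and $[s_j,s_j+2]$ to volume and axis length tend to zero. Beyond $s_j+2$, the functions $ab$ and $ba^{1/4}$ decay at least like $e^{-\kappa s/2}$, from initial values at most $a_j$ and $a_j^{1/4}$. This gives (1), (2), and the volume bound. Every point with $s\ge0$ lies within $\pi/2$ of the axis, so the diameter is bounded.

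By \eqref{E:H}, $H<0$ for all $s>0$, and this persists in the rounded tip. So each region $\{s\ge t\}$, $t>0$, has strictly mean convex boundary. By the maximum principle, applied at a minimum of $s$, no closed minimal surface lies in $\{s>1\}$. Every closed minimal surface therefore meets $N_1$. Since the metric on $N_2$ does not depend on $j$, the monotonicity formula bounds its area from below uniformly.
\end{proof}

\subsection{Surgery along great circles}\label{SS:disc}
Let $m\ge4$ and $n=m-2\ge2$. We perform Gromov--Lawson surgery \cite{GL} along great circles of $\sphere^m$. Quantitative curvature bounds for such surgeries appear in \cite{Sw2}. We give an explicit profile, since we also need the new handle to be nearly a flat unit disc and to have a mean convex foliation.

Near a great circle, write points of $\sphere^m\subset\R^2\times\R^{n+1}$ as $(\cos r\,e^{i\theta},\sin r\,\omega)$ with $\omega\in\sphere^n$. We replace the tube $\{r<r_0\}$ by $D^2\times\sphere^n$ with a metric
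\begin{equation}\label{E:handle}
ds^2+\alpha(s)^2\cos^2r(s)\,d\theta^2+\sin^2r(s)\,g_{\sphere^n},\qquad s\ge s_0,
\end{equation}
where $\alpha=1$ and $r=s$ for $s\ge r_0$.

\begin{lem}\label{L:handle}
For all small $r_0$ there is a smooth metric of the form \eqref{E:handle} such that:
\begin{enumerate}
\item $\Scal\ge m(m-1)-r_0$;
\item the level sets of $s$ with $s_0<s\le\pi/5$ are strictly mean convex in the direction $\partial_s$;
\item the map $\Phi=(\alpha\cos r\,e^{i\theta},\sin r\,\omega)$ into $\E^{m+1}$ is $1$-Lipschitz;
\item the handle $\{s\le r_0\}$ consists of a collar of $s$-length at most $4r_0$, on which $r\le r_0$ and $\alpha\leq1$, and the product of a flat disc of radius at most $1$ with a round $\sphere^n$ of radius at most $r_0$.
\end{enumerate}
\end{lem}

\begin{proof}
A direct computation gives
\begin{equation}\label{E:handlescal}
\begin{split}
\frac{\Scal}2={}&\frac{m(m-1)}2\,r'^2+\frac{n(n-1)(1-r'^2)}{2\sin^2r}-(n\cot r-\tan r)\,r''\\
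&-\frac{\alpha''}{\alpha}-\frac{\alpha'}{\alpha}\,r'\,(n\cot r-2\tan r).
\end{split}
\end{equation}
Let $\chi(r)$ be a nonincreasing cutoff, equal to $1$ for $r\le r_0/2$ and to $0$ near $[r_0,\infty)$. For $\vare\ll r_0$ put $\eta(r)=\chi(r)\sqrt{\vare/r}$. Solve $r'=\sqrt{1-\eta(r)}$ backwards from $r(r_0)=r_0$. The solution reaches $r=\vare$ at some $s_1$, and
\[
r_0-s_1\le\sqrt2\int_\vare^{r_0}(1-\vare/r)^{-1/2}\,dr\le3r_0 .
\]
We have $r''=-\tfrac12\,d\eta/dr\ge0$. Where $\alpha=1$, formula \eqref{E:handlescal} and $n\ge2$ give
\begin{align*}
\frac{\Scal}2&\ge\frac{m(m-1)}2(1-\eta)+\frac{n\eta}{2r^2}+\frac n{2r}\frac{d\eta}{dr}\\
&=\frac{m(m-1)}2(1-\eta)+\frac{n\eta}{4r^2}+\frac{n}{2r}\frac{d\chi}{dr}\sqrt{\frac\vare r}.
\end{align*}
For small $r_0$, the term $n\eta/(4r^2)$ dominates $m(m-1)\eta/2$. The last term tends to zero uniformly as $\vare\to0$. So (1) holds in this range for small $\vare$.

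At $s_1$ we have $r'=0$ and $r''=1/(4\vare)$. Let $\sigma\ll\vare$. Modify $r'$ on $(-\infty,s_1+\sigma]$ to a smooth function which vanishes exactly for $s\le s_1$ and has $0\le r''\le1/(3\vare)$ there. Keep $r$ unchanged for $s\ge s_1+\sigma$. Then $r$ is a constant $\vare'$ for $s\le s_1$, and $\vare'\to\vare$ as $\sigma\to0$.

Choose $\alpha$ smooth and concave with
\[
\alpha=1\ \text{ for }s\ge s_1+\sigma,\qquad0<\alpha'\le\tfrac12\ \text{ on }[s_1,s_1+\sigma),\qquad\alpha'=\frac1{\cos\vare'}\ \text{ for }s\le s_1-\sigma,
\]
and let $s_0$ be its zero. For $s\le s_1-\sigma$ the metric is that of a flat disc times a round sphere. This gives smoothness and (4).

For $s\le s_1+\sigma$ we have $-\alpha''/\alpha\ge0$. The last term of \eqref{E:handlescal} vanishes for $s\le s_1$ and is $O(\sigma/\vare^2)$ on $[s_1,s_1+\sigma]$. So in this range $\Scal/2\ge n/(2\vare^2)-n/(3\vare^2)-o(1)$ as $\sigma\to0$. This completes (1).

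The level sets have mean curvature $\alpha'/\alpha+r'(n\cot r-\tan r)$. It is positive because $\alpha'>0$ for $s<s_1+\sigma$ and $r'>0$ for $s>s_1$. This is (2).

Finally, $\Phi$ is isometric on the level sets and $\partial_s\Phi$ is orthogonal to them. Also $|\partial_s\Phi|\le\alpha'\cos r+r'\le1$. This is (3).
\end{proof}

Let $\Gamma$ be a finite union of disjoint great circles. For small $r_0$, let $M(\Gamma,r_0)$ be the manifold obtained by performing this surgery along each of them. It contains $N(\Gamma,r_0)=\sphere^m\setminus B(\Gamma,r_0)$ isometrically.

\begin{prop}\label{P:minA}
For fixed $\Gamma$, we have $\liminf_{r_0\to0}\MinA(M(\Gamma,r_0))\ge\vol(\sphere^{m-1})$.
\end{prop}

\begin{proof}
Let $\rho=d(\cdot,\Gamma)$ on $\sphere^m$. Fix $\rho_0<\pi/10$ so that the tubes of radius $3\rho_0$ about the circles are disjoint. Let $\Sigma_i\subset M(\Gamma,r_i)$, $r_i\to0$, be closed connected minimal hypersurfaces with areas at most $A_0$. We must show that $A_0\ge\vol(\sphere^{m-1})$.

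By Lemma~\ref{L:handle}(2) and the maximum principle, each $\Sigma_i$ meets $\{\rho\ge\rho_0\}$. By Allard's compactness theorem \cite{Sim}, a subsequence of $\Sigma_i\cap N(\Gamma,r_i)$ converges on $\sphere^m\setminus\Gamma$ to a stationary integral varifold $V$ of mass at most $A_0$. By the monotonicity formula, $V$ has density at least $1$ at some point.

We claim that $V$, extended by zero, is stationary in $\sphere^m$. The Hessian of $\rho$ has eigenvalues $0$, $-\tan\rho$, and $\cot\rho$ with multiplicity $m-2$. So for every tangent hyperplane $P$ and every nonnegative $\psi(\rho)$ supported in $(0,2\rho_0]$,
\[
\dv_P(\psi\nabla\rho)\ge\psi'\,|\nabla^P\rho|^2+\psi\big((m-3)\cot\rho-\tan\rho\big)\ge\psi'\,|\nabla^P\rho|^2+\frac{c\,\psi}\rho ,
\]
where $c>0$ because $m\ge4$. Let $\psi$ increase from $0$ to $1$ on $[t/2,t]$, equal $1$ up to $\rho_0$, and then decrease to $0$ in a fixed way. Stationarity bounds $\int\psi\rho^{-1}\,d\|V\|$ independently of $t$. Hence $\rho^{-1}$ is integrable, and $\|V\|(\{\rho<t\})=o(t)$. Cutting off any smooth vector field at distance $t$ from $\Gamma$ thus changes the first variation by $o(1)$. This proves the claim.

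The cone over $V$ is then stationary in $\E^{m+1}$. By monotonicity, its density at the origin is at least its density at any other point, hence at least $1$. So the mass of $V$ is at least $\vol(\sphere^{m-1})$.
\end{proof}

\section{Intrinsic Flat Convergence of the Examples}\label{S:converge}

\subsection{A criterion for convergence}
The following lemma is in the spirit of Lakzian and Sormani \cite[Theorem 4.6]{LS}.

\begin{lem}\label{L:converge}
Let $(N,g)$ be a connected oriented Riemannian $m$-manifold of finite volume. Let $d\le d_g$ be a metric on $N$ with $d/d_g\to1$ locally uniformly near the diagonal. Let $N_j\subset N$ be smooth compact domains, and let $M_j$ be closed manifolds containing $N_j$ with its Riemannian metric and orientation. Suppose that
\[
\vol(N\setminus N_j),\qquad\vol(M_j\setminus N_j),\qquad\area(\partial N_j),\qquad\sup_{N_j\times N_j}|d_{M_j}-d|
\]
all tend to zero. Then $T=\int_N$ is an integral cycle on the completion of $(N,d)$, and $M_j$ $\VF$-converges to the integral current space it defines.
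\end{lem}

\begin{proof}
The assumption on $d/d_g$ gives $\mass(T)=\vol(N)=\lim\vol(M_j)$. The currents $\int_{N_j}$ converge to $T$ in mass, and their boundary masses tend to zero. So $\partial T=0$.

Choose $\vare_j\to0$ larger than the supremum above. The formula
\[
d(x,y)=\inf_{z\in N_j}\big(d_{M_j}(x,z)+\vare_j+d(z,y)\big),\qquad x\in M_j,\ y\in\bar N,
\]
extends $d_{M_j}$ and $d$ to a metric on $M_j\sqcup\bar N$. Embed this space isometrically in $\ell^\infty$. The two copies of $N_j$ are given by maps which are $\vare_j$-close and $1$-Lipschitz for the length metric of $N_j$. The affine homotopy between them, parametrized by $[0,\vare_j]$, is $2$-Lipschitz. The homotopy formula therefore bounds the flat distance between $\int_{M_j}$ and $T$ by
\[
2^{m+1}\vare_j\big(\vol(N_j)+\area(\partial N_j)\big)+\vol(M_j\setminus N_j)+\vol(N\setminus N_j),
\]
which tends to zero.
\end{proof}

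\subsection{Proof of Theorem~\ref{T:cusp}}
Let $N$ and $M_j$ be as in Definitions~\ref{D:N} and \ref{D:Mj}. The distances $d_{M_j}$ are uniformly bounded, and they are uniformly Lipschitz on compact subsets of $N\times N$. So a subsequence converges locally uniformly to a pseudometric $d\le d_g$ on $N$. Small balls in $N$ are also balls in $M_j$ for large $j$. Hence $d$ is a metric, and it agrees with $d_g$ locally.

Choose $j_i\ge i$ so that $|d_{M_{j_i}}-d|\le1/i$ on $N_i\times N_i$. By Proposition~\ref{P:cusp} and Lemma~\ref{L:converge}, the $M_{j_i}$ $\VF$-converge to a space $(X,d,T)$ with $N\subset X$ and $\bar X=\bar N$.

\emph{The limit is not a length space.} Let $x_\pm$ be the points $z=\pm1$ of a slice $\{s=t\}$. Following the axis around the bottom of the well, Proposition~\ref{P:cusp}(2) gives
\[
d(x_+,x_-)\le\tfrac15+2\int_t^\infty a^{1/4}\,ds<\tfrac14
\]
for $t$ large. Define $u=\min\{s,1\}\,z$ for $s\ge0$, and $u=0$ on the attached ball. Since $|\nabla z|\le1/b$, we have $|\nabla u|\le3$ on $\{s\le s_j\}\subset M_j$.

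Suppose $x,y\in N$ and $d(x,y)<1/20$. By Proposition~\ref{P:cusp}(3), a geodesic of $M_{j_i}$ from $x$ to $y$ stays in $\{s\le s_{j_i}\}$ when $i$ is large. So $|u(x)-u(y)|\le3d(x,y)$. Thus $u$ extends to $\bar X$ with the same property. As $u(x_\pm)=\pm1$, every curve in $\bar X$ from $x_+$ to $x_-$ has length at least $2/3$. So neither $X$ nor $\bar X$ is a length space.

\emph{The limit has $0<h(\bar X)<\infty$.} Finiteness now follows from Theorem~\ref{T:main}. For positivity, note that any $S\preceq T$ is integration over a set $F\subset N$, with $\Per(F)\le\mass(\partial S)$. By \eqref{E:H}, the unit vector field $Y=-\partial_s/L$ has $\dv Y\ge\kappa$ on $\{s\ge2\}$. Apply the divergence theorem on $F$ to $Y$, cut off between $s=2$ and $s=3$. There is no contribution from infinity, as the areas of the slices tend to zero. We obtain
\[
\kappa\vol(F\setminus N_3)\le\Per(F)+C\vol(F\cap N_3).
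\]
If $\vol(F)$ is small, the relative isoperimetric inequality in $N_3$ gives $\vol(F\cap N_3)\le C\vol(F)^{1/3}\Per(F)$. Hence $h(\bar X)\ge\kappa$. \qed

\subsection{Proof of Theorem~\ref{T:high}}
Two generic planes in $\R^{m+1}$ meet only at the origin. So, by perturbing a finite net in the Grassmannian, we find a finite union $\Gamma_j$ of disjoint great circles such that any two points of $\sphere^m$ lie within $1/j$ of one and the same circle.

Fix $j$ and let $r_0\to0$. Write $d_M$ for the distance in $M(\Gamma_j,r_0)$. By Lemma~\ref{L:handle}(4), the volume of the handles tends to zero. So do the volume and boundary area of $B(\Gamma_j,r_0)$. By Lemma~\ref{L:handle}(3), the inclusion of $N(\Gamma_j,r_0)$ in $\E^{m+1}$ extends to a $1$-Lipschitz map on $M(\Gamma_j,r_0)$. Therefore $d_M\ge d_\E$ on $N(\Gamma_j,r_0)$.

For the reverse bound, take $x,y\in N(\Gamma_j,r_0)$, and choose points $x',y'$ on one circle within $1/j$ of them. Since $\Gamma_j$ has codimension at least two, the length metric of $N(\Gamma_j,r_0)$ converges uniformly to the spherical distance. So we may travel from $x$ to the boundary of the tube near $x'$, descend the collar, cross the flat disc along a chord, move within the small $\sphere^n$, and return to $y$ in the same way. This gives
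\[
d_M(x,y)\le d_\E(x',y')+2/j+o(1)\le d_\E(x,y)+4/j+o(1),
\]
uniformly in $x$ and $y$. Every point of a handle lies within $1+4r_0$ of $N(\Gamma_j,r_0)$, so the diameters are bounded.

Now let $M_j=M(\Gamma_j,r_j)$ with $r_j$ sufficiently small. Lemma~\ref{L:handle}(1) and Proposition~\ref{P:minA} give the stated bounds on $\Scal$ and $\MinA$. Lemma~\ref{L:converge}, with $N=\sphere^m$, $d=d_\E$ and $N_j=N(\Gamma_j,r_j)$, gives the $\VF$ convergence. \qed

\end{document}
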